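# Exact analysis of the loop length distribution for the negative-weight percolation problem in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The negative-weight percolation (NWP) problem asks for a minimum-weight set of non-intersecting loops on a lattice with random edge weights of both signs. Below the critical point, the loop length distribution has an exponential cut-off. Its rate $T_{\rm L}$ and the associated exponent $\sigma$ have been estimated by simulation in dimensions $d=2$ to $6$. Here we determine the rate rigorously, for the same disorder distribution, in the limit of large $d$. With an explicit $\rho_*\approx84.7\,d^{-4}$, and with the disorder parameter $\rho$ a fixed fraction of $\rho_*$, we prove that $T_{\rm L}\to\frac14\ln(\rho_*/\rho)$. Thus $\sigma=1$ exactly in this limit. The result holds for loop lengths between $d^2$ and $\exp(d^\alpha)$ for any $\alpha<1$, for arbitrarily large systems, and for every choice among degenerate ground states. Still longer loops remain exponentially rare, so there are no system-spanning loops for $\rho\le(1-o(1))\rho_*$.

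## I. INTRODUCTION

Polymers, vortex lines and domain walls in random media are often modelled by lattice paths that minimize a random energy. The ground states of such models can frequently be computed by exact optimization algorithms, and their geometry is then described in the language of percolation theory.

The negative-weight percolation (NWP) problem of Melchert and Hartmann [1] is a model of this kind. The edges of a periodic lattice carry random weights, and a parameter $\rho$ controls how many are negative. One looks for the set of non-intersecting loops with the smallest total weight. Simulations find only small loops when $\rho$ is below a critical point $\rho_c$, and system-spanning loops above it.

Earlier studies obtained the critical exponents in two dimensions [1], examined the effect of dilution [2], and found evidence for an upper critical dimension of six [3]. Random regular graphs were treated by simulation and by the cavity method [4]. Claussen, Apolo, Melchert and Hartmann [5] turned to the ensemble of small loops. For $\rho<\rho_c$ they fitted the distribution of the loop length $\ell$ to

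$$n_\ell\propto\ell^{-\tau}e^{-T_{\rm L}\ell},\qquad T_{\rm L}\propto(\rho_c-\rho)^{1/\sigma},\tag{1}$$

and obtained the estimates of $\sigma$ in Tab. I.

The closest rigorous work concerns one cycle or path at a time. Mathieu and Wilson [6] analyzed cycles of small mean weight in the complete graph, and Ding and Goswami [7] analyzed long paths of small mean weight there. On $\mathbb Z^d$, self-avoiding paths with weights of both signs appear in Refs. [8,9]. An NWP loop must also belong to a global optimum, which makes the problem non-local and non-monotone. We know of no earlier determination of $T_{\rm L}$ or $\sigma$ on a hypercubic lattice other than by fitting.

In the present article both are computed for large $d$. Let $z=2d$, and let $\phi\approx1.35\times10^{-3}$ be the probability that a standard normal variable exceeds 3. Let $x\approx2.149$ be the positive root of $(3-x)e^x=3+2x$, and put

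$$F=e^x-1-x,\qquad\Lambda=\frac{x^3}{F}\approx1.829,\qquad\rho_*=\frac{\Lambda}{\phi z^4}\approx\frac{84.7}{d^4}.\tag{2}$$

We prove that, as $d\to\infty$ with $\rho/\rho_*<1$ fixed,

$$-\frac1\ell\ln n_\ell\;\longrightarrow\;T=\frac14\ln\frac{\rho_*}{\rho}\tag{3}$$

for even lengths $d^2\le\ell\le\exp(d^\alpha)$. Since $T\sim(\rho_*-\rho)/(4\rho_*)$ near $\rho_*$, the limiting cut-off parameter has $\sigma=1$.

**TABLE I.** Numerical critical points [1,3] and cut-off exponents [5]. The last column gives the zero of the limiting cut-off parameter and its exponent, as proved here.

| $d$ | 2 | 3 | 4 | 5 | 6 | $d\to\infty$ |
|---|---|---|---|---|---|---|
| critical point | 0.340(1) | 0.1273(3) | 0.0640(2) | 0.0385(2) | 0.0265(2) | $\Lambda/(16\phi d^4)$ |
| $\sigma$ | 0.53(3) | 0.71(1) | 0.78(2) | 0.88(2) | 0.97(4) | 1 |

The mechanism behind Eq. (3) is as follows. An edge of weight below $-3$ forms a negative plaquette with three edges of weight one. A long loop competes with these plaquettes, so each such edge can pay for only three unit edges, however negative it is. Two such edges separated by fewer than two unit edges would gain more by closing a small loop of their own. The stretches between them therefore have lengths $k\ge2$ with mean 3, and each stretch offers about $z^k/k!$ end points. Counting these loops gives Eq. (3). The proof shows that no other mechanism does better, and that the counted loops survive in the global optimum.

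Section II defines the model and draws a consequence from its matching algorithm. Section III states and proves the theorem, and Sec. IV summarizes what is established and what remains open.

## II. MODEL AND ALGORITHM

The lattice is the $d$-dimensional torus of side $L\ge d$, with graph distance $|u-v|$. Independently, each edge is a *Gaussian edge* with probability $\rho$ and a *unit edge* otherwise. A unit edge has weight 1. A Gaussian edge $e$ has weight $-Z_e$, where $Z_e$ is standard normal. This is the disorder of Refs. [3,5]. We write $Z^+=\max(Z,0)$.

A *configuration* $H$ is a set of loops without common sites. We also allow it to contain one open path, disjoint from the loops. Its energy $\mathcal E(H)$ is its total weight. A *ground state* minimizes the energy among configurations without a path, and the minimum is denoted by $\mathcal E_0$.

Ground states are degenerate in general, so we consider two probabilities:

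- $p^+_\ell$ is the probability that *some* ground state has a loop of length at least $\ell$ through the origin.
- $p^-_\ell$ is the probability that *every* ground state has a loop of length exactly $\ell$ through the origin.

Let $n_\ell$ be the mean number of loops of length $\ell$ per site, under any rule for selecting a ground state. Translation invariance gives

$$p^-_\ell\le\ell\,n_\ell\le p^+_\ell.\tag{4}$$

The normalization used in Ref. [5] differs by a factor independent of $\ell$.

Ground states are computed by a mapping to perfect matchings [1,5], which we use in a symmetric form.

(1) Each site $i$ is replaced by two copies $i_1,i_2$, joined by an edge of weight zero.

(2) Each edge $e=ij$ is replaced by two new sites $e_i,e_j$, also joined by an edge of weight zero. The site $e_i$ is joined to both copies of $i$, and $e_j$ to both copies of $j$. These edges carry half the weight of $e$.

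(3) In a perfect matching, $e$ is declared used if $e_i$ and $e_j$ are not matched to each other.

The used edges have degree 0 or 2 at every site, and their weight is that of the matching. Deleting $i_2$ forces degree 1 at $i$ [4]. Every edge set with the prescribed degrees arises in this way. The standard alternating-path argument [10] now reduces many path ends to two.

**Lemma 1.** *Let $H_0$ be a ground state. Let $H$ be an edge set with degree 1 on a set $X$ of sites and degree 0 or 2 elsewhere. Then $X$ splits into pairs $\{u,v\}$, with configurations $H_{uv}\subset H\cup H_0$ whose paths join $u$ to $v$, such that*

$$\mathcal E(H)-\mathcal E_0\ge\sum_{\{u,v\}}\big[\mathcal E(H_{uv})-\mathcal E_0\big].$$

*Proof.* Take matchings that represent $H$ and $H_0$. Their symmetric difference consists of disjoint alternating cycles and of alternating paths that join the deleted copies in pairs. Switching the matching of $H_0$ along a cycle cannot lower its weight. Switching it along one path gives $H_{uv}$. The weight changes of all components add up to $\mathcal E(H)-\mathcal E_0$. ∎

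We use three further standard facts.

First, encode an edge by $Z_e$ if it is Gaussian and by $-\infty$ otherwise. The probability of an event that is increasing in these variables grows with $\rho$. Decreasing events are positively correlated, by Harris' inequality [11].

Second, in a graph of maximal degree $\Delta$, at most $(3\Delta)^{k-1}$ connected sets of $k$ vertices contain a given vertex.

Third, the number $\|Y\|$ of lattice edges inside a set $Y$ of sites obeys

$$\|Y\|\le|Y|\log_2|Y|.\tag{5}$$

Indeed, an axis-parallel line with $k$ sites of $Y$ contains at most $k\log_2k$ such edges. Han's entropy inequality [12], applied to a uniform point of $Y$, bounds the sum of $k\log_2k$ over all lines by $|Y|\log_2|Y|$.

## III. RESULTS

**Theorem.** *Fix $\lambda,\alpha\in(0,1)$. Let $\rho=\lambda\rho_*$, $T=\frac14\ln(1/\lambda)$ and $0<\varepsilon<T$. For all sufficiently large $d$ and all $L\ge d$:*

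*(a) $p^+_\ell\le e^{-(T-\varepsilon)\ell}$ for $d^2\le\ell\le\exp(d^\alpha)$;*

*(b) $p^-_\ell\ge e^{-(T+\varepsilon)\ell}$ for all even $\ell$ with $d^2\le\ell\le L$;*

*(c) $p^+_\ell\le\exp[-\ell/(5\ln^2d)]$ for all $\ell\ge d^2$.*

*Parts (a) and (c) also hold for all smaller $\rho$.*

By Eq. (4), parts (a) and (b) give Eq. (3) whenever $L\ge\ell$. A spanning loop has at least $L$ edges. Part (c) therefore bounds the spanning probability by $L^dp^+_L$, which tends to zero as $L\to\infty$. Hence

$$\liminf_{d\to\infty}\rho_c/\rho_*\ge1.$$

Throughout the proof, $d$ is large and

$$\delta=(\ln d)^{-2},\qquad j_0=\exp(d^\alpha).$$

A constant $B\ge0$ will be fixed in Sec. III D. Constants $C$ may depend on $\lambda,\alpha,\varepsilon$ and $B$. The symbol $o(\cdot)$ refers to $d\to\infty$, uniformly in $L$ and in the sizes $s$ and $\ell$.

### A. Clumps of Gaussian edges

Call two edges close if their distance is at most 2. A *clump* is a connected component of the Gaussian edges under this relation. It is *big* if it has at least $j_0$ edges.

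For a site $u$ and $s\ge1$, let $\mathcal A(u,s)$ be the event that some connected set of at most $s+1$ sites containing $u$ violates one of the bounds

$$\sum_e\big[1+(Z_e^+)^2\big]\le\frac s\delta,\qquad{\sum_e}'Z_e^+\le\frac{\delta s}2.\tag{6}$$

The first sum runs over the edges of all clumps that meet the set. The second runs over the edges of the big clumps that meet it. The event $\mathcal A(u,s)$ is increasing.

**Lemma 2.** $\mathbb P[\mathcal A(u,s)]\le e^{-s/(5\delta)}+z^{-j_0/3}e^{-\delta s/4}$.

*Proof.* The argument is of the kind used for greedy lattice animals [13]. At most $z(Cz^3)^{j-1}$ sets of $j$ edges are connected under closeness and meet a given site. Each is entirely Gaussian with probability $\rho^j\le(Cz^{-4})^j$. Give each Gaussian edge the additional factor $\exp\{[1+(Z_e^+)^2]/4\}$ or $\exp(Z_e^+)$, both of finite mean. The expected total weight of these sets is then at most $(C/z)^j$.

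Fix a connected set of at most $s+1$ sites. Its clumps are disjoint and can be assigned to distinct sites of the set. The exponential of one quarter of the first sum therefore has mean at most $(1+C/z)^{s+1}$. There are at most $(Cz)^s$ such sets. So the first bound fails with probability at most $(Cz)^se^{-s/(4\delta)}\le e^{-s/(5\delta)}$.

For the second bound, cover the set by a walk of at most $2s$ steps from $y_0=u$. Let $y_1,\dots,y_k$ be the sites at which the walk first meets the different big clumps. Then $\sum_i|y_i-y_{i-1}|\le2s$. We have $\sum_ye^{-\delta|y|/8}\le(C/\delta)^d$, and the big clumps at a given site have expected weight at most $z^{-j_0/2}$. By Markov's inequality, the failure probability is at most

$$e^{-\delta s/2}\,e^{\delta s/4}\sum_{k\ge1}\big[(C/\delta)^dz^{-j_0/2}\big]^k\le z^{-j_0/3}e^{-\delta s/4}.\qquad∎$$

### B. Comparison with short loops

Let $H$ be a configuration in which every loop contains a Gaussian edge, as is the case in a ground state. Its loops and its path are called *strings*. Two strings *touch* if a lattice edge joins them. Let $u$ be an end of the path, or a site on a loop if there is no path.

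The *system* $S$ of $u$ consists of all strings that can be reached from $u$ through touching strings. Suppose it has $q$ strings and $s$ edges, of which $n$ are Gaussian and $U=s-n$ are unit edges. Its sites form a connected set of size at most $s+1$.

A *link* is the stretch of unit edges between two consecutive Gaussian edges of a string. It may have length zero, and it is *long* if its length is at least 2. Remove from $S$ all long links, together with the stretches of unit edges at the two ends of the path. The remaining components are the *beads*. Every site of a bead is an end of a Gaussian edge.

A constant $b_0$ will be fixed in the proof of Lemma 4. A bead is *simple* if it is a path with at least two Gaussian edges and at most $b_0$ edges, all along different axes. If its steps are $a_1,\dots,a_b$, its *return path* starts at the same site and takes the steps $a_b,a_1,\dots,a_{b-1}$. The inner sites of the return path are adjacent to the bead and do not lie on it.

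A family $\mathcal F$ of simple beads is *free* if the inner sites of its return paths are all distinct and none is an end of a Gaussian edge.

**Lemma 3.** *Suppose that $\mathcal A(u,s)$ does not occur, and let $g=\mathcal E(H)-\mathcal E_0$. For every free family $\mathcal F$,*

$$U\le g+\sum_{e\in S}\min(Z_e,3)+\delta s,\tag{7}$$

$$U\le g+3n-2|\mathcal F|+\delta s.\tag{8}$$

*The sum runs over the Gaussian edges of $S$. If $s<1/\delta$, the term $\delta s$ may be omitted.*

*Proof.* We delete $S$ and replace it by loops that lie within distance 1 of $S$. These cannot meet the other strings.

First close each bead of $\mathcal F$ by its return path, which consists of unit edges. A bead with $j$ Gaussian edges has $b\le2j-1$ edges. The resulting loop has $2b-j\le3j-2$ unit edges.

Let $Y$ consist of the sites of all clumps meeting $S$ and the inner sites of these return paths. Fix one of the $z$ unit vectors $a$. A Gaussian edge $e$ of $S$ outside the beads of $\mathcal F$ is *blocked* if $e+a$ has a site in $Y$. Keep those unblocked edges that have $Z_e>3$. They form disjoint cycles and paths.

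Leave the cycles as they are. Close each path $\pi$, of $j$ edges say, by its translate $\pi+a$ and two edges parallel to $a$. This adds $j+2\le3j$ edges. They are unit edges, because a Gaussian edge with an end on $\pi+a$ would belong to a clump meeting $S$. All the new loops are disjoint, because the translates avoid $Y$ and each other.

The new configuration has no path, so its energy is at least $\mathcal E_0$. Rearranging gives

$$U\le g+\sum_{\beta\in\mathcal F}(3j_\beta-2)+\sum_{e\notin\mathcal F}\min(Z_e,3)+\sum_{e\ \rm blocked}Z_e^+,\tag{9}$$

where $j_\beta$ is the number of Gaussian edges of $\beta$. It remains to choose $a$ so that the last sum is at most $\delta s$.

For a clump $K$, let $Y_K$ consist of its sites and the inner sites of the return paths of its beads in $\mathcal F$. Then $|Y_K|\le4|K|$, and an edge of $K$ can be blocked only by a site of $Y_K$. Each site lies on at most two edges of $S$. By Eq. (5), the number of blocked pairs $(e,a)$ with $e\in K$ is at most

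$$4\|Y_K\|\le16|K|\log_2(4|K|).$$

If $s<1/\delta$, Eq. (6) gives $\sum_K|K|\le\delta^{-2}$. There are then fewer than $z$ blocked pairs, and some direction blocks nothing.

In general, let $f_e\le1$ be the fraction of directions that block $e$. The average over $a$ of the last sum in Eq. (9) is $\sum_ef_eZ_e^+$. Big clumps contribute at most $\delta s/2$, by Eq. (6). By the Cauchy–Schwarz inequality and Eq. (6), the other clumps contribute at most

$$\Big(\sum f_e\Big)^{1/2}\Big(\sum(Z_e^+)^2\Big)^{1/2}\le\frac s\delta\Big(\frac{16\log_2(4j_0)}z\Big)^{1/2}\le\frac{\delta s}2.$$

This proves Eq. (8), and the choice $\mathcal F=\emptyset$ gives Eq. (7). ∎

### C. Upper bound on the loop length distribution

**Lemma 4.** *For $s\ge1/\delta$ there is an increasing event $\mathcal B(u,s)$, of probability at most $e^{-(T-\varepsilon)s}$, with the following property. It occurs whenever $u$ has a system of $s$ edges that satisfies Eq. (7), and Eq. (8) for every free family, with $g\le B$.*

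*Proof.* We describe systems economically and sum over the descriptions, in the manner of a tree-graph bound [14].

*Descriptions.* Choose a spanning tree of the touching relation, rooted at the string of $u$. Realize it by $q-1$ lattice edges, the *connectors*. Traverse the root string from $u$, and every other string from the site where its connector arrives.

A loop is *short* if it has at most $p_0=z^{1/10}$ edges. For a short loop, record the whole walk and which of its edges are Gaussian. Cut every other string at the sites where connectors leave for its children. This produces at most $2q$ *pieces*. For each piece, record only its ends, its Gaussian edges in order, and which links between them are long.

The description yields a lower bound $U_0\le U$. To obtain it, count each unrecorded stretch of unit edges as the distance between its ends, and as at least 2 if it was recorded as a long link.

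With a description we associate the increasing event that its $n$ recorded Gaussian edges are indeed Gaussian and that

$$U_0\le B+\delta s+\sum\min(Z_e,3).$$

Put $\theta=\ln(z/x)$. By Markov's inequality, this event has probability at most

$$e^{\theta(B+\delta s)}\Big(\frac xz\Big)^{U_0}\Big(\frac wz\Big)^n,\qquad w=z\rho\,\mathbb E\,e^{\theta\min(Z,3)}.\tag{10}$$

Dominated convergence gives $w\to\lambda\Lambda/x^3=\lambda/F$. Since $s\ge\ln^2d$, the prefactor is $e^{o(s)}$.

*Sum over a piece.* We insert an extra factor $e^t$ for each Gaussian edge. We also insert a factor $\xi\le1$ for each simple bead that lies between two long links of its piece. Put $w_t=we^t$.

On $\mathbb Z^d$ we have

$$\sum_y(x/z)^{|y|}=\Big(\frac{1+x/z}{1-x/z}\Big)^d\to e^x,$$

and the sum on the torus is no larger. The parts of a piece therefore have at most the following total weights:

- a Gaussian edge: $w_t$;
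- a link of length 0 or 1: $1+x$;
- a long link: $F+o(1)$;
- a stretch at an end of the piece: $e^x+o(1)$.

Without the factor $\xi$, the beads have total weight at most $\sum_{j\ge1}w_t^j(1+x)^{j-1}$. Let $\beta_\xi$ be their total weight with this factor. The sum over all pieces with a given starting site is bounded by a constant, provided $w_t(1+x)$ and $F\beta_\xi$ stay below 1 by a fixed margin. We use two choices of parameters.

(I) Take $t=4T-\varepsilon$, so that $Fw_t\to e^{-\varepsilon}$. Since $x>2$, we have $1+x<F$, and the bead series converges. Beads with more than $b_0$ edges contribute a tail of this series. Shorter beads that repeat an axis contribute $O(1/z)$, and simple beads contribute $O(\xi)$. Thus $\beta_\xi$ is as close to $w_t$ as we wish if $b_0$ is large and $\xi$ is small. Fix $b_0$ and $\xi$ so that $F\beta_\xi$ stays below 1.

(II) Take $\xi=1$, and let $t$ be a sufficiently negative constant.

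*Sum over a system.* The steps of a closed walk of length $p<L$ can be paired into opposite steps. So at most $(pz)^{p/2}$ such walks start at a given site. The short loops through a site thus have total weight at most

$$\sum_{4\le p\le p_0}(pz)^{p/2}(C/z)^p\le Cz^{-1.8}.$$

There are at most $8^q$ choices for the ordered tree and for which strings are short loops. Each connector has at most $zp_0=z^{1.1}$ choices.

Each short loop therefore contributes a factor at most $Cz^{-0.7}$. Apart from the root, there are at most $s/p_0$ other strings. Each contributes at most $Cz^{1.1}$, so together they contribute $e^{o(s)}$. For either choice of parameters, the descriptions with at least $q_0$ short loops have total weight at most

$$e^{o(s)}z^{-0.6q_0}.\tag{11}$$

Fix $\eta\in(0,1)$ with $\eta\ln(1/\xi)\le\varepsilon/4$, where $\xi$ is the value in (I). Put $\eta'=\eta/(32+4b_0)$. There are three cases.

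*Case 1: at most $\eta s$ simple beads.* Equation (7) implies $s-4n\le B+\delta s$, so $n\ge s/4-o(s)$. Use (I) and remove the extra factors. The events associated with such systems have total probability at most

$$e^{-ts/4+o(s)}\xi^{-\eta s}\le e^{-(T-\varepsilon/2)s+o(s)}.$$

*Case 2: $q>\eta's$.* At least $\eta's/2$ strings are short loops. With (II), Eq. (11) bounds the total probability by $C^sz^{-0.3\eta's}$.

*Case 3: more than $\eta s$ simple beads, and $q\le\eta's$.* Define a *net* to be a connected set of edges at $u$ with $\nu\le2s$ marked edges and at most $3\nu-\eta's/2$ unmarked ones. For given $\nu$ there are at most $C^sz^{4\nu-\eta's/2}$ nets. The event that some net has all its marked edges Gaussian is increasing, and has probability at most $C^sz^{-\eta's/2}$. We show that it occurs.

Let $\mathcal F$ be a maximal free family, and let $h=|\mathcal F|$. If $h\ge\eta's$, Eq. (8) shows that $S$ together with its connectors is such a net.

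Suppose that $h<\eta's$. Consider a simple bead outside $\mathcal F$. By maximality, an inner site of its return path is an end of a Gaussian edge or lies on a return path of $\mathcal F$. Choose a lattice edge, called a *bridge*, from the bead to that site. If the site belongs only to Gaussian edges outside $S$, select one of them. Let $n'\le s$ be the number of edges selected in this way.

Form a multigraph whose nodes are these $n'$ edges and the beads of $S$. The beads of $\mathcal F$ are taken together with their return paths. The edges of the multigraph are the bridges and the long links.

Every simple bead outside $\mathcal F$ has a bridge to a different node. A spanning forest of the bridges therefore has $N\ge(\eta-\eta')s/2$ edges. Extend it by long links to a spanning forest of the whole multigraph. The number of long links is at least the number of beads minus $q$, so at least $N-n'-q$ long links are not used. At most $2q$ of them have $u$ or an end of a connector as an inner site.

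Take $S$ without the remaining unused links. Add the connectors, the return paths of $\mathcal F$, the $n'$ selected edges and the $N$ bridges. This set is connected and contains $u$. Mark the $\nu=n+n'$ Gaussian edges coming from $S$ and from the selection. The number of unmarked edges is at most

$$U+q+b_0h+N-2(N-n'-3q).$$

Since $U\le3n+B+\delta s$, this is smaller than $3\nu$ by at least

$$N-7q-b_0h-B-\delta s\ge\frac{\eta s}2-(8+b_0)\eta's=\frac{\eta s}4.$$

So the set is a net.

Let $\mathcal B(u,s)$ be the union of the events of the three cases. Its probability is at most $e^{-(T-\varepsilon)s}$ for large $d$. ∎

*Proof of parts (a) and (c).* Suppose a ground state has a loop of length at least $\ell$ through the origin. The system of the origin then has $s\ge\ell$ edges and $g=0$. By Lemmas 3 and 4, $\mathcal A(0,s)$ or $\mathcal B(0,s)$ occurs. Using Lemma 4 with $\varepsilon/2$, we obtain

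$$p^+_\ell\le\sum_{s\ge\ell}\Big[e^{-(T-\varepsilon/2)s}+e^{-s/(5\delta)}+z^{-j_0/3}e^{-\delta s/4}\Big].$$

This gives (c) for all $\ell\ge d^2$. For $\ell\le j_0$ we have $z^{-j_0/3}\le z^{-\ell/3}$, which gives (a). The events are increasing, so the bounds persist for smaller $\rho$. ∎

### D. Lower bound on the loop length distribution

We plant a long loop and show that it survives in every ground state. Lemma 4 excludes large competing structures. The next lemma excludes small ones.

Let $D=|u-v|<1/\delta$. Consider families of disjoint strings, connected through touching, that consist of a path from $u$ to $v$ and of loops. For $v=u$ there is no path, and one loop passes through $u$. Let $\mathcal D(u,v)$ be the increasing event that some such family has $s<1/\delta$ edges and contains $n\ge1$ marked Gaussian edges, at least one on each loop, with

$$s\le4n+\min(D,B).$$

**Lemma 5.** $\mathbb P[\mathcal D(u,v)]\le z^{-1/2}$.

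*Proof.* The steps of a path of length $p$ from $u$ to $v$ consist of $D$ prescribed steps and $(p-D)/2$ opposite pairs. There are thus at most $p^pz^{(p-D)/2}$ such paths. A loop of length $p$ that touches an earlier string has at most $(s+1)z\,p^pz^{p/2}$ placements, and there are at most $n$ loops.

For given $s$ and $n$, the number of marked families is therefore at most

$$(Cs)^{2s}z^{(s-D)/2+n}\le z^{3n+o(n)}.$$

Here we used $s\le4n+D$, $s\le(4+B)n$ and $s<\ln^2d$. Multiplying by $\rho^n$ and summing over $s$ and $n\ge1$ gives at most $z^{-1+o(1)}$. ∎

**Planted loops.** The distribution $x^k/(k!F)$ on $k\ge2$ has mean 3, by the choice of $x$. The local central limit theorem therefore provides a constant $J$ such that

$$\Omega_J:=\sum_{\substack{k_1+\dots+k_J=3J\\k_i\ge2}}\ \prod_i\frac1{k_i!}\ \ge\ \Big(\frac{e^{-\varepsilon}}\Lambda\Big)^J.\tag{12}$$

Fix this $J$, and put $B=4J+7$ and $M=\lceil1/\delta\rceil$. We build walks from the following parts.

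- An *element* is one step, called a *skeleton edge*, followed by a link of $k\ge2$ steps.
- A *block* consists of $J$ elements whose link lengths add up to $3J$. All its steps lie along the axes $3,\dots,d$.
- A *section* consists of $M$ blocks, followed by one element with $k=3$ that runs straight along axis 1. It has $Q=4JM+4$ steps.
- A *long side* consists of $R$ sections. Its steps along axis 1 all have the same sign. No other axis occurs twice within $W=(M+1)Q$ consecutive steps.
- A *short side* is a straight segment of $\ell'\ge12$ steps along axis 2. It is divided in a fixed way into elements with $k\in\{2,3\}$, at least one of which has $k=2$.

Given an even $\ell\ge d^2$, choose $R$ and $\ell'$ with $\ell/2=RQ+\ell'$ and $M+12\le\ell'<M+12+Q$. A *planted loop* $\gamma$ starts at the origin. It consists of a long side, a short side, a long side with the opposite displacement, and a short side in the opposite direction. Let $m$ be its number of skeleton edges and $k_1,\dots,k_m$ its link lengths. It has two properties.

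(P1) We have $\sum_ik_i<3m$, and every run of consecutive links has $\sum(k_i-3)\le2J$. This is a version of the uniform lightness condition of Ref. [6].

(P2) Two sites at distance $r$ along $\gamma$ have lattice distance at least $\min(r,1/\delta)$. In particular, $\gamma$ is self-avoiding.

For (P1), note that complete blocks contribute zero, straight elements at most zero, and a part of a block at most $J$. For (P2), opposite sides are at least $M$ apart. An arc within one side or two adjacent sides is a geodesic, unless it contains more than $W$ steps of a long side. In that case it advances by at least $M$ along axis 1. Since $L\ge\ell$, the periodic boundaries do not shorten these distances.

The ordered list of skeleton edges is the *skeleton*. For each skeleton we fix one planted loop.

Every step of a block has at least $z-4-2W=z(1-o(1))$ admissible directions. A link of length $k$ with given ends has at most $k!$ orderings. A long side therefore has at least $[\Omega_J(z-4-2W)^{4J}]^{MR}$ skeletons.

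We now join two long sides, as in Hammersley's construction of polygons [15]. There are at most $(2\ell+1)^d$ displacements. By reflection and the Cauchy–Schwarz inequality, the number of matching pairs is at least the square of the number of skeletons divided by $(2\ell+1)^d$. Hence

$$\sum_{\rm skeletons}(\rho\phi)^m\ge\frac{(\rho\phi)^{2R+\ell'}}{(2\ell+1)^d}\Big[\Omega_J(z-4-2W)^{4J}(\rho\phi)^J\Big]^{2MR}\ge e^{-(T+\varepsilon/4+o(1))\ell}.\tag{13}$$

The last step uses Eq. (12), $\rho\phi z^4=\lambda\Lambda$ and $2JMR\le\ell/4$. It also uses that $(R+\ell')\ln z$ and $d\ln\ell$ are $o(\ell)$.

**Lemma 6.** *Split the $2m$ ends of the skeleton edges into pairs. Suppose that a pair at distance $r$ along $\gamma$ costs at least $\min(r,B)$, and that the two ends of a skeleton edge cost at least 3 if paired. Then the total cost is at least $\sum_ik_i$. Equality is possible only if each pair consists of the two ends of a link.*

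*Proof.* Represent each pair with $r<B$ by the shorter arc of $\gamma$ between its sites. Call the sites of the other pairs *breaks*. An arc charges 1 to each edge it covers, except that an arc consisting of a single skeleton edge charges 3.

The number of arcs covering an edge changes by exactly one at each end of a skeleton edge that is not a break. It changes nowhere else. On a stretch between consecutive breaks there are therefore two possibilities.

In the first, all links are covered an odd number of times. The stretch then carries at least the total length of its links.

In the second, all skeleton edges are covered an odd number of times and all links an even number of times. Consider a skeleton edge whose two neighbouring links lie in the stretch. If it is an arc by itself, it carries at least 3. Otherwise an arc covering it also covers a neighbouring link. That link is covered at least twice and carries at least 4, and we reassign 2 of this to the skeleton edge. So the skeleton edge collects at least 3 in either case.

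A stretch with $i$ links has at least $i-1$ such skeleton edges. By (P1), it carries at least the total length of its links minus $2J+3$. Each pair without an arc accounts for two stretches and costs at least $B>2(2J+3)$. If there are breaks, the total thus exceeds $\sum k_i$.

If there are no breaks, one of the two possibilities holds on all of $\gamma$. The second gives at least $3m>\sum k_i$. The first gives at least $\sum k_i$, with equality only if the arcs are exactly the links. ∎

*Proof of part (b).* Fix a planted loop $\gamma$. Let $\hat\gamma$ be the set of sites on geodesics between the two ends of a link of $\gamma$. It contains all sites of $\gamma$. Since $k_i\le J+2$, we have $|\hat\gamma|\le C\ell$.

Call a site $u\in\hat\gamma$ *good* if no Gaussian edge ends at $u$ and none of the following events occurs:

- $\mathcal A(u,s)$ for $s\ge1$;
- $\mathcal B(u,s)$ for $s\ge1/\delta$;
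- $\mathcal D(u,u)$;
- if $u\in\gamma$, the events $\mathcal D(u,v)$ for $v\in\gamma$ with $|u-v|<1/\delta$.

By (P2), the last item involves at most $2/\delta+1$ sites $v$. Lemmas 2, 4 and 5 show that $u$ is good with probability $1-o(1)$. Goodness is a decreasing event. By Harris' inequality, all sites of $\hat\gamma$ are good with probability at least $e^{-o(\ell)}$.

Let the *background* be the disorder obtained by turning the skeleton edges into unit edges. It is independent of the actual weights of these edges. With probability at least

$$(\rho\phi)^me^{-o(\ell)},\tag{14}$$

all skeleton edges are Gaussian with $Z_e>3$, and all sites of $\hat\gamma$ are good in the background. Assume that this event occurs. Let $H_0$ be a ground state of the background, with energy $\mathcal E_0$.

*Step 1: $H_0$ avoids $\hat\gamma$.* Otherwise some good site $u$ has a system with $g=0$. Lemmas 3 and 4 force $s<1/\delta$. Lemma 3 then gives $s\le4n$, so $\mathcal D(u,u)$ occurs, a contradiction.

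*Step 2: the cost of a path.* Let $u\ne v$ be ends of skeleton edges, and let $D=|u-v|$. Let $H$ be a configuration that uses no skeleton edge and whose path joins $u$ to $v$. Put $g=\mathcal E(H)-\mathcal E_0$. We claim that:

- $g\ge\min(D,B)$;
- $g\ge3$ if $uv$ is a skeleton edge;
- if $g=D\le B$, the path is a geodesic of unit edges.

We may discard loops without Gaussian edges and assume $g\le B$. As in Step 1, the system of $u$ has $s<1/\delta$, and $s-4n\le g$.

If $n\ge1$, the absence of $\mathcal D(u,v)$ gives $g\ge s-4n>\min(D,B)$. Since $s$ and $D$ have the same parity, this yields $g\ge3$ when $D=1$. If $n=0$, the system is a path of $s\le g$ unit edges. Then $s\ge D$, and $s\ge3$ if $uv$ is a skeleton edge. The claims follow.

*Step 3: the planted loop survives.* Let $H_1$ be any ground state of the actual disorder. By Step 1, $H_0\cup\gamma$ is a configuration, so

$$\mathcal E(H_1)\le\mathcal E_0+\sum_ik_i-\sum_{e\in\rm skeleton}Z_e.$$

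Remove the skeleton edges from $H_1$, and apply Lemma 1 in the background. This pairs the ends of the skeleton edges that $H_1$ uses. Give each pair the cost $\mathcal E(H_{uv})-\mathcal E_0$. None of the $H_{uv}$ uses a skeleton edge, because $H_0$ does not.

Pair the two ends of each unused skeleton edge with each other, at cost $Z_e>3$. The last inequality and Lemma 1 show that the total cost is at most $\sum_ik_i$.

By Step 2 and (P2), Lemma 6 applies. Hence the pairs are the ends of the links, and the $i$th pair costs exactly $k_i$. In particular, all skeleton edges are used. By Step 2, the path of each $H_{uv}$ is a geodesic of unit edges. It lies in $\hat\gamma$, which $H_0$ avoids, so it belongs to $H_1$.

Thus every ground state has a loop of length $\ell$ through the origin whose Gaussian edges are exactly the skeleton. For different skeletons these events are disjoint. Summing Eq. (14) over skeletons and using Eq. (13) proves (b). ∎

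## IV. CONCLUSIONS

We have determined the exponential cut-off of the NWP loop length distribution on hypercubic lattices in the limit of large dimension. For every fixed $\rho/\rho_*<1$, the rate converges to $\frac14\ln(\rho_*/\rho)$, whichever ground state is selected. The limiting exponent is $\sigma=1$. This agrees with the estimate $0.97(4)$ at $d=6$ [5] and with the mean-field value of $1/(\nu d_f)$ proposed in Refs. [3,4].

The result also gives the amplitude of the cut-off parameter and the point at which it vanishes. That point is the effective critical point in the sense of Ref. [5], and it scales as $d^{-4}$. This is not apparent from the numerical critical points for $d=5,6,7$ [3], which all lie close to $d^{-2}$. The exponent 4 is the length of a plaquette, and it arises from the competition between long loops and small ones.

Several questions remain open.

- The theorem is asymptotic in $d$. It does not determine $\sigma$ at any fixed dimension, including $d=2$ to $6$, and it does not resolve the Fisher exponent $\tau$.
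- For loops longer than $\exp(d^\alpha)$, we have proved only that the decay rate lies between $1/(5\ln^2d)$ and $T+\varepsilon$. The obstacle is the presence of rare big clumps, in which the comparison of Lemma 3 can fail.
- We have proved that $\rho_c\ge(1-o(1))\rho_*$, but not that spanning loops appear immediately above $\rho_*$.
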